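\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{observation}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\xF}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
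\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\gp}{\mathrm{gp}}\newcommand{\all}{\mathrm{all}}
\newcommand{\Spc}{\mathrm{Spc}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CatI}{\mathrm{Cat}_\infty}
\newcommand{\Span}{\mathrm{Span}}\newcommand{\Bispan}{\mathrm{Bispan}}
\newcommand{\Fun}{\mathrm{Fun}}\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ar}{\mathrm{Ar}}\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\Tamb}{\mathrm{Tamb}}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}
\newcommand{\uNMon}{\underline{\mathrm{NMon}}}
\newcommand{\uNGrp}{\underline{\mathrm{NGrp}}}
\DeclareMathOperator*{\colim}{colim}

\title{Higher Tambara functors\\ and the Wirthm\"uller isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$, Cnossen, Haugseng, Lenz, and Linskens identified connective normed $G$-spectra with space-valued Tambara functors. We give a short proof of their theorem, for every weakly extensive system of norms, and of the multiplicative recognition theorem behind it.

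We start from Segal's $\Gamma$-space of a spectrum, which is compatible with norms by construction. The category of bispans is a localization of the category indexing these multiplicative $\Gamma$-spaces, and the maps to be inverted are the Wirthm\"uller maps. No universal property of $G$-spectra is used, and the connective Guillou--May theorem comes out as a consequence.
\end{abstract}

\tableofcontents

\section{Introduction}

In Segal's approach to infinite loop spaces \cite{Segal}, a connective spectrum $M$ is recorded by the functor
\begin{equation}\label{eq:segal}
  C_+\longmapsto\Omega^\infty(C_+\wedge M)
\end{equation}
on finite pointed sets. For a finite group $G$, the theorem of Guillou and May \cite{GM} records a connective $G$-spectrum by a functor on spans of finite $G$-sets, that is, by a space-valued Mackey functor. Cnossen, Haugseng, Lenz, and Linskens \cite{CHLL} made the latter description multiplicative. The purpose of this paper is to derive their two main theorems directly from the formula \eqref{eq:segal}.

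\subsection*{Normed $G$-spectra and Tambara functors}
Restrictions, smash products, and Hill--Hopkins--Ravenel norms \cite{HHR} assemble the $\infty$-categories $\Sp_H$, for $H\leqslant G$, into a normed $G$-$\infty$-category $\uSp_G$. Day convolution does the same for the $\infty$-categories $\Fun^\times(\Span(\xF_H),\Spc)$. We write $\uNMon_G$ for the result and $\uNGrp_G$ for its grouplike objects.

\begin{introthm}[See Theorem~\ref{thm:recognition}]\label{thm:A}
The normed structure on $\uSp_G$ restricts to the connective objects, the one on $\uNMon_G$ localizes to the grouplike objects, and there is a normed equivalence $\uSp_G^{\geq0}\simeq\uNGrp_G$.
\end{introthm}

A wide subcategory $I\subseteq\xF_G$ is \emph{weakly extensive} if it is closed under base change and finite coproducts. It specifies which norms a ring should have.

\begin{introthm}[See Theorem~\ref{thm:main}]\label{thm:B}
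For every weakly extensive $I\subseteq\xF_G$, connective $I$-normed $G$-spectra are the same as space-valued $I$-Tambara functors:
\[ \NAlg_I(\uSp_G^{\geq0})\simeq\Fun^\times_{\mathrm{grp}}(\Bispan_I(\xF_G),\Spc). \]
\end{introthm}

\subsection*{The Wirthm\"uller isomorphism as a Segal condition}
The difficulty in both theorems is to make transfers coherently compatible with norms. In \eqref{eq:segal} this compatibility is automatic, since the formula involves only the smash product and the symmetric monoidal functor $\Sigma^\infty$. What remains is to pass from pointed sets to spans.

Let $\Gamma\to\Span(\xF_G)$ be the cocartesian fibration that encodes finite pointed $G$-sets with their indexed smash products. Its objects are maps $C\to X$ of finite $G$-sets. We show that forgetting $X$ exhibits $\Bispan(\xF_G)$ as the localization of $\Gamma$ at certain maps $(C\to X)\to(C=C)$. The formula \eqref{eq:segal} sends these to the Wirthm\"uller maps $\Omega^\infty(H/K_+\wedge M)^H\to\Omega^\infty M^K$, which are invertible. Running this argument for all $M$ at once gives a lax normed functor $\uSp_G\to\uNMon_G$. Its left adjoint is normed because norms preserve duals, and the unit is a group completion because $\Phi^H\bS\simeq\bS$. This proves Theorem~\ref{thm:A}. A second use of the same localization result then gives Theorem~\ref{thm:B}.

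\subsection*{Related work}
The proof in \cite{CHLL} compares the two normed structures by characterizing them uniquely. It uses the parametrized Guillou--May theorem, the universal properties of $G$-spectra and of Mackey functors, idempotent algebras for the tensor product of presentable $G$-$\infty$-categories, and the formal inversion of representation spheres. We need none of these, and accordingly we do not recover the uniqueness statements. Fan \cite{Fan} gives another approach to Theorem~\ref{thm:B} for $I=\xF_G$, based on a theory of $\infty$-operad pairs and their Day convolution. See also \cite{HJS} for a universal property of the norms on $G$-spectra, and \cite{LLP} for the comparison with strictly commutative ring spectra.

Several of our ingredients are borrowed. The route from Theorem~\ref{thm:A} to Theorem~\ref{thm:B}, through Day convolution and a localization, is that of \cite{CHLL1,CHLL}, and Lemma~\ref{lem:sifted} is proved as in \cite[\S5.5]{CHLL}. Those papers obtain their localization from a general criterion for factorization systems \cite[Theorem~B]{CHLL1}. We compute a right Kan extension instead, in the spirit of the comparisons between pointed sets and spans in \cite[C.1]{BH} and \cite{BHS}; related additive results are in \cite{Nardin,CLL}. Multiplicative $\Gamma$-spaces go back to Woolfson \cite{Woolfson} and May \cite{May}, and equivariant ones to Segal and Shimakawa \cite{Shimakawa}. Proposition~\ref{prop:completion} is a form of the tom Dieck splitting, and its proof by isotropy separation is close to \cite[Appendix~A]{CMNN}. Our contribution is the construction of the multiplicative comparison in \S\ref{sec:comparison}. No result of \cite{CHLL1} or \cite{CHLL} is assumed.

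\subsection*{Outline}
Section~\ref{sec:spans} proves the localization theorem and specializes its setting to bispans. Section~\ref{sec:mackey} recalls Day convolution and describes normed algebras in Mackey functors. In Section~\ref{sec:spectra} we construct the comparison with $G$-spectra and prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection*{Notations and conventions}
\begin{itemize}
\item $\xF$, $\xF_*$, and $\xF_G$ are the categories of finite sets, finite pointed sets, and finite $G$-sets. We abbreviate $(\xF_G)_{/X}$ to $\xF_{/X}$, and identify it with $\xF_H$ when $X=G/H$. Products are always finite.
\item $\Span(\cC,B,F)$ is the $\infty$-category of spans in $\cC$ with backward leg in $B$ and forward leg in $F$ \cite{Barwick}. This construction preserves limits \cite[2.18]{HHLN}. We put $\cS=\Span(\xF_G)$ and $\cS_I=\Span(\xF_G,\all,I)$.
\item Disjoint union makes $\cS$ and $\Span(\xF_{/X})$ semiadditive \cite[C.3]{BH}. Hence product-preserving functors out of them lift uniquely to commutative monoids \cite[2.5]{GGN}. Such a functor to $\Spc$ is \emph{grouplike} if these monoids are groups.
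\item A \emph{normed $G$-$\infty$-category} is a product-preserving functor $\cC\colon\cS\to\CatI$, and a \emph{normed functor} is a natural transformation. By the previous item each span $u$ acts by a symmetric monoidal functor $u_\otimes$, written $f^*$ if $u$ is a backward map $f$. We denote the associated cocartesian fibration by $\cC^\otimes\to\cS$. Its cocartesian morphisms over backward maps are called \emph{inert}.
\item $\NAlg_I(\cC)\subseteq\Fun_{/\cS}(\cS_I,\cC^\otimes)$ is the full subcategory of functors that send backward maps to inert morphisms.
\item Results on small $\infty$-categories are applied to large ones by enlarging the universe.
\end{itemize}

\section{Spans and partial maps}\label{sec:spans}
In this section we present an $\infty$-category of spans as a localization in two ways. We allow a general base, since two different bases will be needed later.

\subsection{Families of spans}

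\begin{defn}
Let $Q$ be a wide subcategory of an $\infty$-category $\cA$ that is \emph{left cancellable}: if $q$ and $qq'$ lie in $Q$, then so does $q'$. Let $\Ar_Q(\cA)\subseteq\Fun([1],\cA)$ be the full subcategory on the maps in $Q$, and write $C/X$ for its object $c\colon C\to X$. We call $(\cA,Q)$ \emph{admissible} if the target functor $\Ar_Q(\cA)\to\cA$ is a cartesian fibration whose fibers $Q_{/X}$ are $1$-categories.
\end{defn}

Testing against the objects $Y/Y$ shows that the cartesian morphisms are pullback squares in $\cA$. So $Q$ is stable under base change, the categories $Q_{/X}$ have finite limits, and base change preserves these limits.

\begin{construction}\label{con:families}
Let $(\cA,Q)$ be admissible. Call a morphism $D/Y\to C/X$ \emph{vertical} if $Y\to X$ is invertible, and \emph{monic} if $D\to Y\times_XC$ is a monomorphism in $Q_{/Y}$. Both classes are closed under composition. The pullback of a vertical map $C'/X\to C/X$ along $D/Y\to C/X$ is the vertical map $(D\times_CC')/Y\to D/Y$, and monic maps are stable under these pullbacks. We therefore have $\infty$-categories
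\begin{align*}
\Gamma&=\Span(\Ar_Q(\cA),\mathrm{monic},\mathrm{vertical}),\\
\cE&=\Span(\Ar_Q(\cA),\all,\mathrm{vertical}),\\
\cB&=\Span(\cA,\all,Q),
\end{align*}
with $\Gamma\subseteq\cE$. Taking sources and targets gives functors $s\colon\cE\to\cB$ and $\cE\to\cA^\op$.

By the general description of unstraightenings of span categories \cite[3.9]{HHLN}, the functor $\cE\to\cA^\op$ is the cocartesian fibration classified by $X\mapsto\cE_X=\Span(Q_{/X})$. Its cocartesian morphisms are the pullback squares, viewed as backward maps. Hence $\Gamma\to\cA^\op$ is classified by the subfunctor $X\mapsto\Span(Q_{/X},\mathrm{mono},\all)$ of partially defined maps.

Since $C/C$ is terminal in the $1$-category $Q_{/C}$, \emph{every morphism out of $C/C$ is monic}. In particular $(\id,c)\colon C/C\to C/X$ defines a backward map
\[ \delta_{C/X}\colon C/X\longrightarrow C/C \]
in $\Gamma$, which $s$ inverts. It is the composite of the cocartesian morphism $C/X\to(C\times_XC)/C$ and the partial map from $C\times_XC$ to $C$ that is defined on the diagonal.
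\end{construction}

\begin{observation}\label{obs:basechange}
Let $(\cA,Q)$ be admissible, and let $Q'\subseteq\cA'$ be wide and left cancellable. Suppose that a functor $p\colon\cA'\to\cA$ with $p(Q')\subseteq Q$ induces an equivalence $\Ar_{Q'}(\cA')\simeq\cA'\times_\cA\Ar_Q(\cA)$. Then $(\cA',Q')$ is admissible. As $\Span$ preserves limits, Construction~\ref{con:families} for $(\cA',Q')$ gives the pullbacks of $\Gamma$ and $\cE$ along $p^\op$.

The hypotheses hold whenever $p$ is a cartesian fibration and $Q'$ consists of the cartesian lifts of maps in $Q$.
\end{observation}

\subsection{The localization theorem}

\begin{thm}\label{thm:loc}
Let $(\cA,Q)$ be admissible, and let $\cD$ be either $\Gamma$ or $\cE$. Then
\[ s^*\colon\Fun(\cB,\Spc)\longrightarrow\Fun(\cD,\Spc) \]
is fully faithful, and its image consists of the functors that invert all the maps $\delta$.
\end{thm}

\begin{proof}
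Let $s_*$ denote right Kan extension, and let $F\colon\cD\to\Spc$ invert the maps $\delta$. It suffices to show that the counit $s^*s_*F\to F$ is invertible at each $Y/Y$. Indeed, it is then invertible everywhere, as both functors invert $\delta$. Taking $F=s^*T$, the triangle identity and the essential surjectivity of $s$ show that every unit $T\to s_*s^*T$ is invertible too.

The space $s_*F(Y)$ is the limit of $F$ over the $\infty$-category $\cD_{Y/}$ of pairs $(e,\,v\colon Y\to s(e))$. We simplify this limit twice, using that restriction along a left adjoint does not change limits.

\emph{Step 1.} Let $\cJ\subseteq\cD_{Y/}$ be the full subcategory where $v$ is a backward map. We claim that its inclusion is a left adjoint. Write an arbitrary object of $\cD_{Y/}$ as $(C/X,qb)$, with $b\colon Y\to Z$ backward and $q\colon Z\to C$ forward, and let $(e,v)\in\cJ$. The space of maps $(e,v)\to(C/X,qb)$ is the fiber over $qb$ of
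\[ \Map_\cD(e,C/X)\longrightarrow\Map_\cB(Y,C),\qquad g\mapsto s(g)v. \]
A vertical map to $C/X$ is the same as an object of $Q_{/C}$, so both spaces map to $(Q_{/C})^\simeq$ by taking forward legs. These projections are compatible because $v$ is backward. Their fibers over $q$ are the spaces of backward maps $e\to Z/X$ and $Y\to Z$. Hence composition with the forward map $Z/X\to C/X$ identifies the backward maps $(e,v)\to(Z/X,b)$ with all maps $(e,v)\to(C/X,qb)$. The case $q=\id$ shows that every morphism of $\cJ$ is backward. The general case then shows that $(C/X,qb)\mapsto(Z/X,b)$ is right adjoint to the inclusion.

\emph{Step 2.} Let $\cR\subseteq\Ar_Q(\cA)$ consist of the monic maps if $\cD=\Gamma$, and of all maps if $\cD=\cE$. By Step~1 we have $\cJ\simeq(\cR\times_\cA\cA_{/Y})^\op$, where the pullback is along the source functor. Every map out of $C/C$ lies in $\cR$, so the source functor $\cR\to\cA$ has the fully faithful left adjoint $i(C)=C/C$. Pulling back and taking opposites, we see that $s\colon\cJ\to(\cA_{/Y})^\op$ is left adjoint to $i$, with unit $\delta\colon\id\to is$. Since $F$ inverts $\delta$,
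\[ s_*F(Y)\simeq\lim_{\cJ}F\simeq\lim_{\cJ}Fis\simeq\lim_{(\cA_{/Y})^\op}Fi\simeq F(Y/Y). \]
Each equivalence respects the projection at $(Y/Y,\id)$, so their composite is the counit.
\end{proof}

\subsection{Bispans}\label{sec:bispans}
From now on we take $\cA=\cS^\op$. A morphism $Y\to X$ in $\cA$ is a span
\[ u=\big(X\xleftarrow{\,f\,}Z\xrightarrow{\,n\,}Y\big). \]
We let $Q\simeq\xF_G$ consist of the spans with $n$ invertible. Postcomposition with a map in $Q$ changes $f$ but not $n$, so $Q$ is left cancellable.

\begin{construction}\label{con:borel}
We recall the Borel construction; see \cite[Appendix~A]{CHLL}, where it is credited to Hilman. A symmetric monoidal category $\cV$ defines a functor $X\mapsto\cV^X$ on $\Span(\xF)$. Passing to objects with $G$-action gives a normed $G$-$\infty$-category $\cV^\flat\colon X\mapsto(\cV^X)^{hG}$, naturally in $\cV$. The span $u$ sends an equivariant family $(V_x)_{x\in X}$ to $\big(\bigotimes_{n(z)=y}V_{f(z)}\big)_{y\in Y}$. For $\cV=(\xF,\times)$ we get $\xF^\flat(X)=\xF_{/X}$ and $u_\otimes=n_*f^*$, where $n_*$ is right adjoint to pullback.
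\end{construction}

\begin{propn}\label{prop:arrows}
The target functor $\Ar_Q(\cA)\to\cA$ is the cartesian fibration classified by $\xF^\flat$. In particular, $(\cA,Q)$ is admissible.
\end{propn}

\begin{proof}
Let $p\colon\cD\to\cA$ be the cartesian fibration classified by $\xF^\flat$. The functors $n_*f^*$ preserve terminal objects, so these define a fully faithful right adjoint $t$ of $p$. Let $d\in\cD$ be given by $c\colon C\to X$. The diagonal of $c$ defines a map $tC\to d$ over $c$, and hence a map
\[ \Map_\cA(Y,C)\longrightarrow\Map_\cD(tY,d) \]
over $\Map_\cA(Y,X)$. On the fibers over $u$ this is the bijection between lifts of $f$ to $C$ and sections of $n_*f^*C\to Y$. So $t$ has a right adjoint $\sigma$ with $\sigma(d)=C$.

Applying $\sigma$ to the unit $d\to tp(d)$ gives $c$, and this defines a functor $\cD\to\Ar_Q(\cA)$ over $\cA$. On the fibers over $X$ it is the identity of $\xF_{/X}$. A morphism $d\to d'$ is $p$-cartesian exactly when it forms a pullback square with $tp(d)\to tp(d')$, and $\sigma$ preserves pullbacks. Our functor thus preserves cartesian morphisms, and so it is an equivalence.
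\end{proof}

Consequently $\cE\to\cS$ has fibers $\cE_X=\Span(\xF_{/X})$. The assignment $C\mapsto C_+$ identifies finite sets and partial maps, under the product of sets, with $(\xF_*,\wedge)$. Since $\Span$ preserves limits, we obtain an equivalence
\begin{equation}\label{eq:gamma}
\Gamma\simeq(\xF_*^\flat)^\otimes
\end{equation}
of cocartesian fibrations over $\cS$.

Now let $I$ be weakly extensive and put $\cA_I=\cS_I^\op\subseteq\cA$. If a morphism $D/Y\to C/X$ has $Y\to X$ in $\cA_I$, then $D\to X$ lies in $\cA_I$. So does $D\to C$, which has the same leg $n$. Thus Observation~\ref{obs:basechange} applies to $(\cA_I,Q)$, and Construction~\ref{con:families} gives a functor
\begin{equation}\label{eq:sI}
s\colon\cS_I\times_\cS\cE\longrightarrow\Span(\cA_I,\all,Q)=:\Bispan_I(\xF_G).
\end{equation}
This is the definition of bispans as spans of spans, due to Street \cite{Street} and Elmanto--Haugseng \cite{EH}, that is used in \cite{CHLL}. A morphism from $X$ to $Y$ is a diagram $X\leftarrow Z\to C\to Y$ of finite $G$-sets whose middle map is in $I$. A decomposition of $Y$ as a disjoint union decomposes $Z\to C$, and this map is in $I$ if and only if its summands are. Hence disjoint unions are products in $\Bispan_I(\xF_G)$, with the same projections as in the subcategory $\Span(Q)=\Span(\xF_G)$.

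\begin{defn}
We write $\Tamb_I=\Fun^\times_{\mathrm{grp}}(\Bispan_I(\xF_G),\Spc)$ for the $\infty$-category of product-preserving functors whose restriction to $\Span(Q)$ is grouplike.
\end{defn}

\section{Normed Mackey functors}\label{sec:mackey}
This section treats the algebraic side of the comparison.

\subsection{Day convolution}

\begin{construction}\label{con:day}
Let $\cN\to\cS$ be the cartesian fibration classified by $X\mapsto\Fun(\cE_X,\Spc)$, with functoriality by restriction. By \cite[7.3]{GHN} there is an equivalence
\begin{equation}\label{eq:day}
\Fun_{/\cS}(\cK,\cN)\simeq\Fun(\cK\times_\cS\cE,\Spc),
\end{equation}
natural in $\cK\to\cS$. Left Kan extension makes $\cN\to\cS$ a cocartesian fibration as well. Its transport along $u$ preserves colimits and sends the corepresentable functor $h_C=\Map_{\cE_X}(C,-)$ to $h_{u_\otimes C}$. The product-preserving functors are the closure of the corepresentables under sifted colimits \cite[\S5.5.8]{HTT}. They therefore span a cocartesian subfibration
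\[ \uNMon_G^\otimes\subseteq\cN,\qquad \uNMon_G(X)=\Fun^\times(\Span(\xF_{/X}),\Spc). \]
We write $\uNGrp_G^\otimes$ for its full subcategory of grouplike objects.
\end{construction}

For maps $C\to Y\xrightarrow{f}X$ in $\xF_G$, let $\gamma\colon C/X\to C/Y$ be the backward map of $\cE$ given by $(\id,f)$. Each $\delta$ is of this form, and $\delta_{C/Y}\circ\gamma\simeq\delta_{C/X}$.

\begin{lemma}\label{lem:inert}
The functor $f^*\colon\cE_X\to\cE_Y$ has a right adjoint $f_!$ with $f_!(C/Y)=C/X$, and cocartesian transport in $\cN$ is given by $f^*F\simeq F\circ f_!$. A morphism of $\cN$ over the backward map $f$ is cocartesian if and only if the associated functor $[1]\times_\cS\cE\to\Spc$ inverts $\gamma$ for every $C/Y$.
\end{lemma}

\begin{proof}
Composition with $\gamma$ identifies the maps $D/X\to C/X$ in $\cE_X$ with the maps $D/X\to C/Y$ over $f$, as both form the groupoid of finite $G$-sets over $D\times_XC$. This gives the adjunction, and left Kan extension along $f^*$ is then restriction along $f_!$. A morphism $F\to F'$ over $f$ is cocartesian if and only if the induced map $Ff_!\to F'$ is invertible. The components of this map are the images of the maps $\gamma$.
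\end{proof}

In particular $\uNMon_G$ is a normed $G$-$\infty$-category. Indeed, $X\mapsto\cE_X$ takes disjoint unions to products, and a product-preserving functor on a product of semiadditive $\infty$-categories amounts to one on each factor.

\subsection{Normed algebras}

\begin{propn}\label{prop:algebras}
For every weakly extensive $I$ there is an equivalence
\[ \NAlg_I(\uNMon_G)\simeq\Fun^\times(\Bispan_I(\xF_G),\Spc), \]
under which the algebras with values in $\uNGrp_G^\otimes$ correspond to $\Tamb_I$.
\end{propn}

\begin{proof}
By \eqref{eq:day} and Lemma~\ref{lem:inert}, a functor $R\colon\cS_I\to\cN$ over $\cS$ that is cocartesian on backward maps is the same as a functor $\cS_I\times_\cS\cE\to\Spc$ that inverts all $\gamma$, or equivalently all $\delta$. By Theorem~\ref{thm:loc} for \eqref{eq:sI}, this is the same as a functor $T\colon\Bispan_I(\xF_G)\to\Spc$. Here $R(X)$ is the restriction of $T$ along
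\[ \Span(\xF_{/X})\longrightarrow\Span(Q)\subseteq\Bispan_I(\xF_G). \]
The first functor preserves products and is an equivalence for $X=*$. So all $R(X)$ preserve products if and only if $T$ does, and similarly for being grouplike.
\end{proof}

\section{Normed $G$-spectra}\label{sec:spectra}
We now compare $\uNMon_G$ with $G$-spectra, starting with a list of what we need to know about the latter.

\subsection{Recollections on equivariant spectra}
We use the same model as \cite{CHLL}. Let $\cV$ be the category of flat symmetric spectra of simplicial sets, with the smash product. Hausmann shows that restrictions, smash products, and norms preserve equivariant stable equivalences between flat spectra \cite[\S5.2, 6.1, 6.8]{Hausmann}. Inverting these equivalences in $\cV^\flat$ defines the normed $G$-$\infty$-category $\uSp_G$, with $\uSp_G(G/H)=\Sp_H$. The symmetric monoidal functor $\Sigma^\infty\colon\xF_*\to\cV$ induces a normed functor
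\begin{equation}\label{eq:suspension}
\Sigma^\infty\colon\xF_*^\flat\longrightarrow\uSp_G.
\end{equation}

Each $\Sp_H$ is stable and presentably symmetric monoidal. The fixed point functors $(-)^K$ preserve colimits and are jointly conservative, and $M$ is \emph{connective} if all $M^K$ are. We use three classical facts about $H$-spectra; see \cite[\S7]{Hausmann} for the comparison of models.
\begin{enumerate}
\item[(W)] For $K\leqslant H$ and $M\in\Sp_H$, the composite
\[ (H/K_+\wedge M)^H\longrightarrow(H/K_+\wedge M)^K\longrightarrow M^K \]
of the restriction and the projection to the trivial coset is an equivalence. This is the Wirthm\"uller isomorphism \cite[II.6]{LMS}, \cite[3.2.15]{Schwede}.
\item[(D)] For a finite $H$-set $C$, the spectrum $\Sigma^\infty C_+$ is connective, dualizable, and equivalent to its dual \cite[III.2]{LMS}.
\item[($\Phi$)] Let $E\cP$ be the $H$-space whose $K$-fixed points are contractible for $K\neq H$ and empty for $K=H$. Let $\Phi^HM$ be the cofiber of $(E\cP_+\wedge M)^H\to M^H$. Then the canonical map $\Sigma^\infty C^H_+\to\Phi^H\Sigma^\infty C_+$ is an equivalence \cite[II.9]{LMS}.
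\end{enumerate}
About the norms we need only the following.

\begin{lemma}\label{lem:sifted}
Each functor $u_\otimes\colon\uSp_G(X)\to\uSp_G(Y)$ preserves sifted colimits.
\end{lemma}

\begin{proof}
By \cite[5.5.8.17]{HTT} it suffices to treat diagrams indexed by a filtered poset or by $\Delta^\op$. These lift to strict diagrams of flat spectra \cite[4.2.4.4]{HTT}. Let $T$ be the strict colimit in the first case, and the geometric realization, which is the diagonal, in the second. Then $T$ preserves flatness, as it preserves injections and commutes with latching objects. It is also symmetric monoidal; for the diagonal this holds because smash products are formed in each simplicial degree separately. Hence $T$ commutes with $u_\otimes$.

It remains to see that $T$ computes the homotopy colimit. This holds for projectively, respectively Reedy, cofibrant diagrams in the flat model structure \cite[4.7]{Hausmann}. Any diagram has a cofibrant replacement by acyclic fibrations, and these are weak equivalences on all fixed points of all levels. The functor $T$ preserves such maps, since it commutes with fixed points of finite groups and preserves weak equivalences of simplicial sets.
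\end{proof}

\subsection{The Mackey functor of a $G$-spectrum}\label{sec:comparison}
Write $\cK=\uSp_G^\otimes$, and let $o$ be its unique object over $\emptyset$. There is a unique span from $\emptyset$ to $X$, and it takes $o$ to the unit $\bS$ of $\uSp_G(X)$. So $\Map_\cK(o,M)\simeq\Map(\bS,M)$ for $M\in\uSp_G(X)$. Using \eqref{eq:gamma} and \eqref{eq:suspension}, we can write Segal's formula \eqref{eq:segal} as the functor
\begin{gather*}
W\colon\cK\times_\cS\Gamma\xrightarrow{\ \id\times\Sigma^\infty\ }\cK\times_\cS\cK\xrightarrow{\ \wedge\ }\cK\xrightarrow{\ \Map(o,-)\ }\Spc,\\
W(M,C/X)=\Map_{\uSp_G(X)}(\bS,C_+\wedge M).
\end{gather*}

\begin{propn}\label{prop:U}
The functor $W$ extends to $\cK\times_\cS\cE$ in such a way that it corresponds under \eqref{eq:day} to a functor
\[ U\colon\uSp_G^\otimes\longrightarrow\uNMon_G^\otimes \]
over $\cS$ that preserves inert morphisms.
\end{propn}

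\begin{proof}
Apply Observation~\ref{obs:basechange} to the cartesian fibration $\cK^\op\to\cA$. It shows that $\cK^\op$ with its inert morphisms is admissible, and that Construction~\ref{con:families} for this pair gives $\cK\times_\cS\Gamma\subseteq\cK\times_\cS\cE$. The functor $W$ sends $\delta\colon(M,C/X)\to(c^*M,C/C)$ to the composite
\[ \Map(\bS,C_+\wedge M)\xrightarrow{\,c^*\,}\Map\big(\bS,(C\times_XC)_+\wedge c^*M\big)\longrightarrow\Map(\bS,c^*M), \]
where the second map projects to the diagonal. Decomposing $X$ and $C$ into orbits, we see from (W) that this is an equivalence.

By Theorem~\ref{thm:loc} we get $W\simeq\overline W\circ s$ for a unique functor $\overline W$ on $\Span(\cK^\op,\all,\mathrm{inert})$. But $s$ is defined on all of $\cK\times_\cS\cE$, so $\overline W\circ s$ is an extension of $W$. Let $U\colon\cK\to\cN$ be the corresponding functor. It preserves inert morphisms by Lemma~\ref{lem:inert}, since $s$ inverts the maps $\gamma\colon(M,C/X)\to(f^*M,C/Y)$. Finally, each $UM$ preserves products: the product projections of $\cE_X$ are partial maps, so this can be checked on $W$, where it follows from the additivity of $\uSp_G(X)$.
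\end{proof}

\begin{propn}\label{prop:L}
The functor $U$ has a left adjoint $L$ over $\cS$, and $L$ is a normed functor. It sends $h_C$ to the dual of $\Sigma^\infty C_+$, and all its values are connective.
\end{propn}

\begin{proof}
In the fibers over $X$ we have $\Map(h_C,UM)\simeq\Map(\bS,C_+\wedge M)$. By (D), this functor of $M$ is corepresented by the dual of $\Sigma^\infty C_+$, and an element $\bS\to C_+\wedge M$ is universal exactly when it is the coevaluation of a duality. The $h_C$ generate $\uNMon_G(X)$ under colimits. So $U$ has a left adjoint $L$ on each fiber, and its values are connective by (D).

Let $u$ be a span from $X$ to $Y$. Applying $U$ to cocartesian morphisms gives a natural map $u_\otimes U\to Uu_\otimes$, and we claim that its mate
\[ \beta\colon Lu_\otimes F\longrightarrow u_\otimes LF \]
is invertible. Both sides preserve sifted colimits in $F$ by Lemma~\ref{lem:sifted}, so we may take $F=h_C$. Let $\eta\colon\bS\to C_+\wedge LF$ be the universal element. The source of $\beta$ is $Lh_{u_\otimes C}$, and $\beta$ classifies the image of $\eta$ under the map obtained by applying $W$ to the cocartesian morphism $(LF,C)\to(u_\otimes LF,u_\otimes C)$. By the definition of $W$, this image is
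\[ u_\otimes(\eta)\colon\bS\longrightarrow u_\otimes(C_+\wedge LF)\simeq(u_\otimes C)_+\wedge u_\otimes LF. \]
It is again a coevaluation, because $u_\otimes$ is symmetric monoidal. This proves the claim.

For $M\in\uSp_G(Y)$, the spaces of maps over $u$ now satisfy
\begin{align*}
\Map_u(LF,M)&\simeq\Map(u_\otimes LF,M)\simeq\Map(Lu_\otimes F,M)\\
&\simeq\Map(u_\otimes F,UM)\simeq\Map_u(F,UM).
\end{align*}
Thus the fiberwise units exhibit a left adjoint of $U$ over $\cS$. It preserves cocartesian morphisms since $\beta$ is invertible.
\end{proof}

\subsection{The recognition theorem and Tambara functors}
All coherence questions are now settled, and the remaining step is purely additive.

\begin{propn}\label{prop:completion}
For every $F\in\uNMon_G(X)$, the unit $\eta_F\colon F\to ULF$ is a pointwise group completion.
\end{propn}

\begin{proof}
As $L$ and $U$ preserve inert morphisms, we have $f^*\eta_F\simeq\eta_{f^*F}$. So we may assume $X=G/H$ and induct on the order of $H$. Let $\cP$ be the category of transitive $H$-sets other than the point. By Lemma~\ref{lem:inert} and induction, $\eta_F$ is a group completion at each $D\in\cP$. It remains to treat $D=*$.

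For $D\in\xF_H$, let $F^\gp(D)$ be the connective spectrum associated with the commutative monoid $F(D)$. The commutative monoid $(UM)(D)$ is the $\Gamma$-space
\[ A_+\longmapsto W(M,A\times D)\simeq\Omega^\infty\big(A_+\wedge(D_+\wedge M)^H\big), \]
which is the usual infinite loop space of $(D_+\wedge M)^H$. For $M=LF$ this spectrum is connective by (W). Hence $\eta_F$ induces maps
\[ \phi_D\colon F^\gp(D)\longrightarrow(D_+\wedge LF)^H, \]
natural in $F$ and in forward maps of $D$. They are invertible for $D\in\cP$, and we must show that $\phi_*$ is invertible. Both sides preserve sifted colimits and finite direct sums in $F$, so we may take $F=h_C$ with $C$ transitive. It suffices to show that the induced map
\[ \bar\phi\colon\operatorname{cofib}\Big(\colim_{D\in\cP}h_C^\gp(D)\to h_C^\gp(*)\Big)\longrightarrow\Phi^H(Lh_C) \]
is invertible. To identify the target we used that $\colim_{D\in\cP}D\simeq E\cP$ in $H$-spaces. This holds because $\colim_{D\in\cP}\mathrm{Hom}_H(O,D)$ is contractible for $O\in\cP$ and empty for $O=*$.

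Let $\cO(Z)$ be the groupoid of transitive $H$-sets over $Z$. By orbit decomposition, $h_C(D)=((\xF_H)_{/C\times D})^\simeq$ is the free commutative monoid on $\cO(C\times D)$. So $h_C^\gp(D)\simeq\Sigma^\infty\cO(C\times D)_+$, naturally in $D$. The fiber of $\colim_{D\in\cP}\cO(C\times D)\to\cO(C)$ over $O\to C$ is $\colim_{D\in\cP}\mathrm{Hom}_H(O,D)$. This map is therefore the inclusion of the components with $O\neq*$, and the source of $\bar\phi$ is $\Sigma^\infty C^H_+$.

If $C\neq*$, then the source vanishes, and so does the target by (D) and ($\Phi$). If $C=*$, then $Lh_C=\bS$ and $\eta_F$ sends the identity span to the identity of $\bS$. So $\bar\phi$ is the canonical map $\bS\to\Phi^H\bS$, which is invertible by ($\Phi$).
\end{proof}

\begin{thm}\label{thm:recognition}
The connective objects form a normed subcategory $\uSp_G^{\geq0}\subseteq\uSp_G$, and $L$ and $U$ restrict to inverse equivalences
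\[ \uNGrp_G^\otimes\simeq(\uSp_G^{\geq0})^\otimes \]
over $\cS$. In particular, $\uNGrp_G$ is a normed $G$-$\infty$-category, and group completion is a normed functor $UL\colon\uNMon_G\to\uNGrp_G$.
\end{thm}

\begin{proof}
The values of $L$ are connective and those of $U$ are grouplike. By Proposition~\ref{prop:completion}, the unit is invertible on grouplike objects. The triangle identity then shows that $U$ inverts every counit $LUM\to M$. For $M\in\Sp_H$ we have $(UM)(H/K)\simeq\Omega^\infty M^K$ by (W), so $U$ is conservative on connective objects. Hence the counit is invertible when $M$ is connective, which gives the equivalence. The connective objects are thus the essential image of the normed functor $L$, and so they are preserved by every $u_\otimes$.
\end{proof}

\begin{remark}
The functor $L$ is a left adjoint of $G$-$\infty$-categories that sends $h_*$ to $\bS$. This property characterizes the usual delooping functor \cite{Nardin,CLL}, so our equivalence refines the same additive equivalence as the one in \cite{CHLL}. We make no use of this.
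\end{remark}

\begin{thm}\label{thm:main}
For every weakly extensive $I\subseteq\xF_G$ there is an equivalence
\[ \NAlg_I(\uSp_G^{\geq0})\simeq\Tamb_I. \]
The Tambara functor associated with $R$ has the value $\Omega^\infty R^H$ at $G/H$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:recognition}, $U$ embeds $(\uSp_G^{\geq0})^\otimes$ in $\uNMon_G^\otimes$ as the full subcategory $\uNGrp_G^\otimes$. The embedding preserves inert morphisms by Proposition~\ref{prop:U}, and it reflects them because it is fully faithful. So composition with $U$ identifies $\NAlg_I(\uSp_G^{\geq0})$ with the algebras in $\NAlg_I(\uNMon_G)$ that have grouplike values. By Proposition~\ref{prop:algebras} these form $\Tamb_I$. The functor associated with $R$ sends $X$ to $W(R(X),X/X)=\Map(\bS,R(X))$, which gives the last claim.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

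\bibitem{BHS} S.~Barkan, R.~Haugseng, and J.~Steinebrunner, \emph{Envelopes for algebraic patterns}, arXiv:2208.07183.

\bibitem{Barwick} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017).

\bibitem{CMNN} D.~Clausen, A.~Mathew, N.~Naumann, and J.~Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions}, arXiv:2011.08233.

\bibitem{CHLL1} B.~Cnossen, R.~Haugseng, T.~Lenz, and S.~Linskens, \emph{Homotopical commutative rings and bispans}, arXiv:2403.06911.

\bibitem{CHLL} B.~Cnossen, R.~Haugseng, T.~Lenz, and S.~Linskens, \emph{Normed equivariant ring spectra and higher Tambara functors}, arXiv:2407.08399.

\bibitem{CLL} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized (higher) semiadditivity and the universality of spans}, arXiv:2403.07676.

\bibitem{EH} E.~Elmanto and R.~Haugseng, \emph{On distributivity in higher algebra I: the universal property of bispans}, Compos. Math. \textbf{159} (2023).

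\bibitem{Fan} A.~Fan, \emph{Infinity operad pairs, higher distributivity and spectral Tambara functors}, arXiv:2611.09115.

\bibitem{GGN} D.~Gepner, M.~Groth, and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{GHN} D.~Gepner, R.~Haugseng, and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017).

\bibitem{GM} B.~Guillou and J.\,P.~May, \emph{Models of $G$-spectra as presheaves of spectra}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens, and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma \textbf{11} (2023).

\bibitem{Hausmann} M.~Hausmann, \emph{$G$-symmetric spectra, semistability and the multiplicative norm}, J. Pure Appl. Algebra \textbf{221} (2017).

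\bibitem{HHR} M.\,A.~Hill, M.\,J.~Hopkins, and D.\,C.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016).

\bibitem{HJS} K.~Hilman, B.~Juran, and N.~Stewart, \emph{Normed idempotence of spectra and distributivity in equivariant higher algebra}, arXiv:2610.22074.

\bibitem{LLP} T.~Lenz, S.~Linskens, and P.~P\"utzst\"uck, \emph{Norms in equivariant homotopy theory}, arXiv:2503.02839.

\bibitem{LMS} L.\,G.~Lewis, J.\,P.~May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{May} J.\,P.~May, \emph{Multiplicative infinite loop space theory}, J. Pure Appl. Algebra \textbf{26} (1982).

\bibitem{Nardin} D.~Nardin, \emph{Parametrized higher category theory and higher algebra: Expos\'e IV}, arXiv:1608.07704.

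\bibitem{Schwede} S.~Schwede, \emph{Global homotopy theory}, New Math. Monogr. 34, Cambridge University Press, 2018.

\bibitem{Segal} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974).

\bibitem{Shimakawa} K.~Shimakawa, \emph{Infinite loop $G$-spaces associated to monoidal $G$-graded categories}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989).

\bibitem{Street} R.~Street, \emph{Polynomials as spans}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{61} (2020).

\bibitem{Woolfson} R.~Woolfson, \emph{Hyper-$\Gamma$-spaces and hyperspectra}, Quart. J. Math. Oxford \textbf{30} (1979).

\end{thebibliography}
\end{document}
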